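\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\ZZ{\mathbb Z}
\def\cR{\mathcal R}
\def\cG{\mathcal G}
\def\bH{\mathbf H}
\def\one{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The rainbow Dirac meta-conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulson, Keevash, Perarnau and Yepremyan proposed that a minimum degree which forces a spanning structure should, asymptotically, also force a rainbow copy of it in every bounded colouring. We disprove this in every uniformity and for every type of minimum degree. For graphs, we construct a connected spanning structure of bounded degree whose rainbow threshold exceeds its Dirac threshold. For hypergraphs, the codegree threshold can be arbitrarily close to $0$ while codegree $(1/2-o(1))n$ does not force a rainbow copy, even if each colour is used a bounded number of times.
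\end{abstract}
\maketitle

\section{Introduction}
By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in an $n$-vertex graph. Analogous thresholds are now known for many spanning structures in graphs and in $k$-uniform hypergraphs ($k$-graphs). These thresholds have repeatedly turned out to be \emph{robust}: slightly above them, the structure can still be found under further constraints. This paper asks whether one such form of robustness is a general law.

For $1\le j<k$, let $\delta_j(G)$ be the least number of edges of a $k$-graph $G$ that contain a given set of $j$ vertices.

\begin{dfn}[Dirac thresholds]
A \emph{spanning structure} is a sequence $\bH=(H_n)$ of $k$-graphs of bounded maximum degree, where $H_n$ has $n$ vertices. Its \emph{threshold} $\delta_j(\bH)$ is the infimum of all $\delta$ such that, for large $n$, every $n$-vertex $k$-graph $G$ with $\delta_j(G)\ge\delta\binom n{k-j}$ contains $H_n$.
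\end{dfn}

\subsection{Rainbow spanning structures}
An edge-coloured $k$-graph is \emph{rainbow} if no colour is repeated, and \emph{properly coloured} if intersecting edges have distinct colours. A colouring of an $n$-vertex $k$-graph is \emph{$\mu$-bounded} if each colour appears on at most $\mu n^{k-1}$ edges, of which at most $\mu n$ contain any given $(k-1)$-set. For graphs, this just says that each colour is used at most $\mu n$ times.

For small $\mu$, Erd\H os and Spencer \cite{ES} found rainbow perfect matchings in $\mu$-bounded colourings of $K_{n,n}$, and Albert, Frieze and Reed \cite{AFR} found rainbow Hamilton cycles in $K_n$. B\"ottcher, Kohayakawa and Procacci \cite{BKP} extended the latter result to every spanning graph of bounded degree.

\subsection{Rainbow structures in Dirac (hyper-)graphs}
Let $\delta_j^{\rm rb}(\bH)$ be the infimum of all $\delta$ for which there is $\mu>0$ such that, for large $n$, every $\mu$-bounded colouring of an $n$-vertex $k$-graph $G$ with $\delta_j(G)\ge\delta\binom n{k-j}$ contains a rainbow $H_n$. Clearly $\delta^{\rm rb}_j(\bH)\ge\delta_j(\bH)$.

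Coulson and Perarnau \cite{CP} proved equality for Hamilton cycles in graphs, and Glock and Joos \cite{GJ} proved a rainbow bandwidth theorem. Coulson, Keevash, Perarnau and Yepremyan \cite{CKPY} proved equality for $F$-factors, for every $k$-graph $F$, without needing the value of the threshold. They suggested that the two thresholds should agree in every Dirac-type problem. This informal statement has become known as their meta-conjecture, and in our notation it reads as follows.

\begin{conj}[The meta-conjecture]\label{conj}
Every spanning structure $\bH$ satisfies $\delta_j^{\rm rb}(\bH)=\delta_j(\bH)$.
\end{conj}

Kathapurkar, Morris and Perarnau \cite{KMP} confirmed it for loose Hamilton cycles, and Aigner-Horev, Hefetz and Person \cite{AHP} recently proved an analogue for Hamilton cycles in sparse pseudorandom graphs. Examples in \cite{CKPY,KMP} show that in hypergraphs the condition on $(k-1)$-sets cannot always be dropped from the definition of boundedness, but they leave Conjecture~\ref{conj} untouched. We show that it fails already for graphs.

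\begin{thm}[Main Theorem]\label{thm:graphs}
There are constants $\delta<\delta'<1$ and a spanning structure $(H_n)$ consisting of connected graphs such that, for large $n$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $n$-vertex graph with minimum degree at least $\delta n$ contains $H_n$;
\item some $n$-vertex graph with minimum degree at least $\delta'n$ has a colouring which uses each colour $o(n)$ times and contains no properly coloured, and hence no rainbow, copy of $H_n$.
\end{enumerate}
\end{thm}

The gap $\delta'-\delta$ that we obtain is small. In hypergraphs the gap is large, the colour classes have constant size, and the structure is very simple.

\begin{thm}[Hypergraphs]\label{thm:hyper}
Let $k\ge3$, $1\le j<k$ and $\eps>0$. Set $c=1/2$ if $j=k-1$, and $c=1/(k+1)$ otherwise. There are a $k$-graph $F$ and a constant $C$ such that, for large $n$,
\begin{enumerate}[label=\textup{(\roman*)}]
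\item every $n$-vertex $k$-graph $G$ with $\delta_j(G)\ge\eps\binom n{k-j}$ contains vertex-disjoint copies of $F$ covering all but at most $C$ vertices;
\item some $n$-vertex $k$-graph $G$ with $\delta_j(G)\ge(c-o(1))\binom n{k-j}$ has a colouring which uses each colour at most $2^{C+1}$ times and in which no such tiling is properly coloured.
\end{enumerate}
\end{thm}

Thus the theorem of \cite{CKPY} on $F$-factors becomes false once a bounded number of vertices may stay uncovered. Together, the two theorems refute Conjecture~\ref{conj} for all $1\le j<k$.

Both counterexamples use a small set $Z$ of host vertices that can be covered \emph{in groups} but not \emph{singly}. Apart from a few free positions, a vertex of the structure can be placed in $Z$ only if a twin of it is placed there too, and the colouring penalises this. In hypergraphs, this is a variant of the covering barrier of Han, Zang and Zhao \cite{HZZ}.

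In graphs there is no such local barrier, and we use a global one. We build a single expander into which a homomorphism to every possible reduced graph has been planted. This makes it appear in all hosts of large minimum degree, yet it has essentially one embedding in the host that we colour. The construction is in the spirit of sparse graphs with prescribed homomorphisms \cite{NZ}, and its analysis follows the tradition of dictatorship theorems for graph products \cite{ADFS,DMR}.

\subsection{Organisation}
Section~\ref{sec:prelims} contains notation and tools. Section~\ref{sec:overview} reduces Theorem~\ref{thm:graphs} to three lemmas, which are proved in Sections~\ref{sec:plant}, \ref{sec:univ} and~\ref{sec:rigid}. Theorem~\ref{thm:hyper} is proved in Section~\ref{sec:hyper}, which is independent of the rest. Section~\ref{sec:conclude} discusses open problems.

\section{Preliminaries}\label{sec:prelims}

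\subsection{Notation and terminology}
Vertices are \emph{twins} if they have the same neighbourhood. A vertex without a loop counts as one of its own non-neighbours. A graph homomorphism is \emph{balanced} if all vertices of the target have equally many preimages.

Every finite set carries its uniform probability measure $\lambda$, and integrals, inner products and norms refer to this measure. A \emph{kernel} $K:X\times Y\to\mathbb R$ acts by $(Kf)(x)=\int K(x,y)f(y)\,dy$, and $\|K\|$ is its $L^2$ operator norm. It is \emph{stochastic} if it is nonnegative and all its rows and columns have average $1$. In that case $\|K\|=1$. Let $J$ be the constant kernel $1$ and put $\rho(K):=\|K-J\|$. If $K$ is stochastic, $s=\lambda(S)$ and $t=\lambda(T)$, then
\begin{equation}\label{eq:mix}
|\ip{\one_S}{K\one_T}-st|\le\rho(K)\sqrt{s(1-s)\,t(1-t)}.
\end{equation}
For stochastic kernels $K_i$ we have the expansion
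\begin{equation}\label{eq:tensor}
\bigotimes_iK_i=\sum_I\ \bigotimes_{i\in I}(K_i-J)\otimes\bigotimes_{i\notin I}J.
\end{equation}
Its terms act between mutually orthogonal subspaces, so the norm of a sum of some of them is the largest of their norms. In particular, $\rho(\bigotimes_iK_i)\le\max_i\rho(K_i)$.

\subsection{Tools for kernels}

\begin{lem}[Kernels on dense graphs]\label{lem:kernel}
Let $\gamma\le1/10$. Consider a bipartite graph between $X$ and $Y$ in which each vertex is non-adjacent to at most a $\gamma$-proportion of the other side. Then there is a rational stochastic kernel $K$ with $K=0$ on non-edges and $|K-1|\le3\gamma$ on edges. Moreover, $\rho(K)\le4\gamma$.
\end{lem}
\begin{proof}
Start with $J$. For a non-edge $xy$, let $Q$ be the set of pairs $(x',y')$ such that $xy'$, $x'y$ and $x'y'$ are edges, so $|Q|\ge(1-3\gamma)|X||Y|$. For each such pair, subtract $1/|Q|$ at $(x,y)$ and $(x',y')$, and add $1/|Q|$ at $(x,y')$ and $(x',y)$. Do this for all non-edges. Row and column averages are preserved, and non-edges end with value $0$. An edge gains at most $2\gamma/(1-3\gamma)$ and loses at most $\gamma/(1-3\gamma)$. Finally, the rows and columns of $|K-J|$ have average at most $4\gamma$, which bounds $\rho(K)$.
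\end{proof}

We need the following theorem of Kyng, Luh and Song \cite{KLS}, which refines the solution of the Kadison--Singer problem \cite{MSS}.

\begin{thm}\label{thm:KLS}
For any real vectors $u_1,\dots,u_r$, there are signs $\sigma_i\in\{\pm1\}$ such that
\[\Big\|\sum_i\sigma_iu_iu_i^{\mathsf T}\Big\|\le4\Big\|\sum_i|u_i|^2u_iu_i^{\mathsf T}\Big\|^{1/2},\]
where $|u_i|$ is the Euclidean length.
\end{thm}

Repeated halving, a standard use of such results, gives sparsifiers of bounded degree.

\begin{lem}[Sparsification]\label{lem:sparse}
Let $0<\eps<1$ and let $K$ be a rational stochastic kernel on $X\times Y$, where $|X|=|Y|$. There is a nonnegative kernel $\tilde K$, vanishing wherever $K$ does, such that $\|K-\tilde K\|\le\eps$, every row of $\tilde K$ has average at least $1-\eps$, and every row and column has at most $2500/\eps^2$ nonzero entries.
\end{lem}
\begin{proof}
Write the doubly stochastic matrix $P=K/|X|$ as $1/D$ times the biadjacency matrix of a $D$-regular bipartite multigraph, with $D$ large. Let $b_e$ be the indicator vector of the two ends of an edge $e$. Then
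\[B_0:=\frac1D\sum_eb_eb_e^{\mathsf T}=\begin{pmatrix}I&P\\P^{\mathsf T}&I\end{pmatrix}\]
has norm $2$. Suppose that $B_h=w\sum_{e\in E_h}b_eb_e^{\mathsf T}$, where $w=2^h/D$, has norm at most $3$. Apply Theorem~\ref{thm:KLS} to the vectors $\sqrt w\,b_e$ and let $E_{h+1}$ consist of the edges with positive sign. Then $\|B_{h+1}-B_h\|\le4\sqrt{6w}$.

Stop as soon as $w\ge\eps^2/1250$. The errors form a geometric series with sum at most $25\sqrt w\le\eps$, so the norms do stay below $3$. The diagonal entries show that each vertex now has degree $(1\pm\eps)/w$. The off-diagonal block, multiplied by $|X|$, is the required $\tilde K$.
\end{proof}

\section{Proof Overview}\label{sec:overview}
Until the end of Section~\ref{sec:rigid}, we fix constants
\begin{equation}\label{eq:hier}
1/n\ll1/M\ll\xi\ll\mu\ll\eps\ll\eta\ll1/L\ll1/m\ll1,
\end{equation}
chosen from right to left, where $L$ is an integer and $m$ is an odd integer. We also set
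\[a:=\frac{2+\eps}m,\qquad\theta:=\frac{m^3+m-2}{mL+m^3+m-2},\qquad\Delta:=\lceil m^4/\eps^2\rceil,\]
so that $\eta\ll\theta\ll1/m$. It is essential that $\Delta$ does not depend on $\mu$, $\xi$ or $M$. Implied constants in $O(\cdot)$ are absolute, and in these sections $o(1)$ tends to $0$ as $m\to\infty$.

Let $R_0$ be the graph on $\ZZ_m$, with loops, in which $c\sim c'$ if and only if $c'\ne c\pm1$. Our host is a blow-up of $R_0$ together with a few exceptional vertices.

\begin{dfn}[The host]
The vertex set of $G_0$ is partitioned into sets $A_c$ and $Z_c$ for $c\in\ZZ_m$. We have $|Z_c|=\lceil3\xi n\rceil$, and the sets $A_c$ are as equal in size as possible. Distinct vertices of $A_c$ and $A_{c'}$ are adjacent if and only if $c\sim c'$. The set $Z:=\bigcup_cZ_c$ is independent, and $Z_c$ is completely joined to each $A_{c'}$ with $c'\notin\{c,c+3\}$ and to nothing else.

For each $v\notin Z$, all edges from $v$ to $Z$ receive one colour, which depends on $v$ and is used nowhere else. Every other edge receives its own colour.
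\end{dfn}

The next definition describes the shape of our structure. For $c\in\ZZ_m\setminus\{0,3\}$, put $\Gamma_c:=\{-1,1,2,4,c-1,c+1\}$. This is the set of vertices of $R_0$ that are non-adjacent to at least one of $0$, $3$ and $c$.

\begin{dfn}[Template graphs]
A \emph{template graph} has, for some $N$, parts $V_c$ of size $LN$ for $c\in\ZZ_m$, parts $Y_c$ of size $N$ for $c\in\ZZ_m\setminus\{0,3\}$, and a part $X$ of size $m^3N$, such that
\begin{enumerate}[label=(\alph*)]
\item each vertex of $Y_c$ has a neighbour in $V_p$ for every $p\notin\Gamma_c$;
\item each vertex of $X$ has a neighbour in every $Y_c$, and has a twin in $X$.
\end{enumerate}
The set $\Omega:=\bigcup_cV_c$ is the \emph{core}. It contains a $(1-\theta)$-proportion of the vertices.
\end{dfn}

Let $\cR$ be the finite family of loopless graphs $R$ on at most $M$ vertices in which every vertex has at most $a|V(R)|$ non-neighbours. It contains the reduced graph of every host that we need to consider.

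\begin{lem}[Planting]\label{lem:plant}
There is a connected template graph $H'$ with maximum degree less than $\Delta$ and between $(1-2\xi)n$ and $(1-\xi)n$ vertices, which has a balanced homomorphism to every $R\in\cR$.
\end{lem}

From now on, $H'$ is the particular graph built in Section~\ref{sec:plant}. Attach a pendant path, the \emph{tail}, to one of its vertices to obtain a connected graph $H$ with exactly $n$ vertices.

\begin{lem}[Balanced homomorphisms give embeddings]\label{lem:univ}
Every $n$-vertex graph with minimum degree at least $(1-(2+\eps/2)/m)n$ contains $H$.
\end{lem}

The planted homomorphisms could in principle combine to give unintended embeddings of $H$ in $G_0$. The main step is to show that they do not.

\begin{lem}[The core is rigid]\label{lem:rigid}
Let $\psi$ be an embedding of $H$ in $G_0$. After relabelling the parts of $G_0$ according to a rotation or reflection of $\ZZ_m$, we have $\psi(V_c)\subseteq A_c$ for all $c$.
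\end{lem}

The relabelling preserves the description of $G_0$, because the family of pairs $\{c,c+3\}$ is invariant under rotations and reflections. We now deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Put $\delta:=1-(2+\eps/2)/m$ and $\delta':=1-(2+\eps/4)/m$. Lemma~\ref{lem:univ} gives (i) for $H$. The graph $G_0$ has minimum degree at least $\delta'n$, and each colour is used at most $|Z|\le\mu n$ times.

Let $\psi$ embed $H$ in $G_0$, and relabel as in Lemma~\ref{lem:rigid}. No core vertex is mapped to $Z$. No $y\in Y_c$ is mapped to $Z_0$, since $\{0,3\}\not\subseteq\Gamma_c$ and so $\psi(y)$ has a neighbour in $A_0\cup A_3$. The tail has at most $2\xi n$ vertices. Hence at least $\xi n$ vertices $x\in X$ satisfy $\psi(x)\in Z_0$. Fix one of them, and let $x'$ be a twin of it.

Let $B:=\{-4,-1,0,3,4,7\}$. For $c\notin B$, let $y_c$ be a neighbour of $x$ in $Y_c$. As $\psi(y_c)$ is adjacent to $Z_0$, it lies in some $A_q$ with $q\notin\{0,3\}$. By (a), both $q-1$ and $q+1$ belong to $\Gamma_c$, and for $c\notin B$ this forces $q=c$.

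No two elements of $B$ differ by $2$. So for each $u\in\ZZ_m$ some $c\in\{u-1,u+1\}$ lies outside $B$, and then $\psi(y_c)\in A_c$ has no neighbour in $A_u$. Since $x'$ is adjacent to every $y_c$, it follows that $\psi(x')\in Z$. The edges $xy_c$ and $x'y_c$ therefore receive the same colour, and the copy is not properly coloured.

Finally, $\delta$, $\delta'$ and $\Delta$ do not depend on $\mu$. Letting $\mu$ tend to $0$ sufficiently slowly with $n$ gives the sequence $(H_n)$.
\end{proof}

\section{Planting all reduced graphs at once}\label{sec:plant}
In this section we prove Lemma~\ref{lem:plant}. Reduced graphs that resemble $R_0$ are planted consistently with the partition of the core. All others are planted independently of it.

\begin{dfn}[Extremal graphs]
A graph $R\in\cR$ is \emph{extremal} if it has disjoint vertex sets $U_c$, for $c\in\ZZ_m$, with $\lambda(U_c)\ge1/m-\eta$, such that for each $v\in U_c$ the non-neighbours of $v$ outside $U_{c-1}\cup U_{c+1}$ have measure at most $\eta$. We fix such sets for each extremal graph, and write $\cR^*$ for the family of non-extremal graphs in $\cR$.
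\end{dfn}

For $R\in\cR^*$, let $K_R$ be the kernel on $V(R)\times V(R)$ given by Lemma~\ref{lem:kernel} with $\gamma=a$.

For a part $P$ of a template graph, let $\omega(P)$ be the proportion of vertices that lie in $P$. Thus $\omega(V_c)=(1-\theta)/m$, $\sum_c\omega(Y_c)\le\theta/m^2$ and $\omega(X)\ge\theta/2$. A \emph{link} is an ordered pair of parts of one of three types: $(V_c,V_{c'})$ with $c\sim c'$, or $(Y_c,V_p)$ with $p\notin\Gamma_c$, or $(X,Y_c)$.

\begin{clm}\label{clm:couple}
For each $R\in\cR$ there are rational probability distributions $\pi_P^R$ on $V(R)$ with $\sum_P\omega(P)\pi^R_P=\lambda$, and for each link $(P,P')$ there is a rational coupling of $\pi^R_P$ and $\pi^R_{P'}$ supported on the edges of $R$, such that the following hold.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $R\in\cR^*$, then every $\pi_P^R$ is uniform and every coupling has density $K_R$.
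\item If $R$ is extremal, then $\pi^R_{V_c}$ is uniform on $U_c$, and the coupling for $(V_c,V_{c'})$ has as its density a stochastic kernel on $U_c\times U_{c'}$ with $\rho=O(m\eta)$.
\end{enumerate}
\end{clm}
\begin{proof}
Only the extremal case needs proof, and we drop the superscript $R$. For $c\sim c'$, Lemma~\ref{lem:kernel} applies between $U_c$ and $U_{c'}$ with $\gamma=2m\eta$, which gives (B). Let $\pi_{Y_c}$ be the average of the uniform distributions on $U_0$, $U_3$ and $U_c$. If $p\notin\Gamma_c$, then $p$ is adjacent to $0$, $3$ and $c$ in $R_0$. So the average of three of the couplings just found serves for $(Y_c,V_p)$.

The part $X$ takes the remaining mass:
\[\omega(X)\pi_X:=\lambda-\sum_c\omega(V_c)\pi_{V_c}-\sum_c\omega(Y_c)\pi_{Y_c}.\]
This is nonnegative, because the mass subtracted from each $U_c$ is spread uniformly and is at most $(1-\theta)/m+\theta/m^2\le1/m-\eta$. As $\lambda(U_c)\le1/m+m\eta$, we also have $\omega(X)\pi_X(U_c)\le\theta/m+m\eta$. Hence the non-neighbourhood of any vertex in $\bigcup_cU_c$ has $\pi_X$-measure at most $(2\theta/m+3m\eta)/\omega(X)\le1/4$. On the other hand, the non-neighbourhood of any vertex of $R$ has $\pi_{Y_c}$-measure at most $a/(3/m-3\eta)\le3/4$.

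Let $S\subseteq V(R)$ be nonempty, and let $N(S)$ be the set of vertices with a neighbour in $S$. Then $\pi_{Y_c}(N(S))\ge1/4$, and $\pi_{Y_c}(N(S))=1$ if $\pi_X(S)>1/4$. Thus $\pi_{Y_c}(N(S))\ge\pi_X(S)$ for all $S$, and the max-flow min-cut theorem gives the coupling for $(X,Y_c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
Choose $N$ so that the number of vertices is in the required range and so that $N$ clears all denominators below. This is possible because the denominators do not depend on $n$. For the moment, let $X$ have only $N$ vertices. Give each vertex $v$ a label $(\varphi_R(v))_{R\in\cR}$, in such a way that the labels in each part $P$ have distribution exactly $\bigotimes_R\pi_P^R$.

For each link $(P,P')$ of the second or third type, add a matching from $P$ into $P'$ which covers $P$ and whose pairs of labels are distributed exactly as the product over $R$ of the couplings for that link. This is possible since the product has the correct marginals and $|P|\le|P'|$. Then replace each vertex of $X$ by $m^3$ twins with the same label.

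For $c\sim c'$, let $K_{cc'}(u,v)$ be the product over $R$ of the densities of the couplings for $(V_c,V_{c'})$, evaluated at $(\varphi_R(u),\varphi_R(v))$. This is a stochastic kernel on $V_c\times V_{c'}$, and by \eqref{eq:tensor},
\begin{equation}\label{eq:block}
\rho(K_{cc'})=O(1/m).
\end{equation}
Let $\tilde K_{cc'}$ be given by Lemma~\ref{lem:sparse}, and join $u$ to $v$ whenever $\tilde K_{cc'}(u,v)>0$. No loops arise, as the graphs in $\cR$ have none.

This defines a template graph $H'$. Core vertices have degree at most $5000m/\eps^2+m$ and all other vertices have degree at most $m^3+m$, so all degrees are less than $\Delta$. Each $\varphi_R$ is a homomorphism to $R$, and it is balanced because $\sum_P\omega(P)\pi_P^R=\lambda$.

We record the structure of the core for later use. Define a stochastic kernel $K$ on $\Omega\times\Omega$ which equals $\frac m{m-2}K_{cc'}$ on $V_c\times V_{c'}$ when $c\sim c'$, and is $0$ elsewhere. Define $\tilde K$ in the same way from the $\tilde K_{cc'}$. Then
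\begin{equation}\label{eq:approx}
\|K-\tilde K\|\le\eps,\quad\text{and $\tilde K$ is supported on edges of $H'$.}
\end{equation}
For a uniformly random core vertex, the labels $\varphi_R$ with $R\in\cR^*$ are uniform. They are independent of each other, of the part $V_c$, and of the remaining labels. We may therefore write
\begin{equation}\label{eq:product}
\Omega=\Omega_0\times\prod_{R\in\cR^*}V(R),\qquad K=K_0\otimes\bigotimes_{R\in\cR^*}K_R,
\end{equation}
where the coordinate in $\Omega_0$ determines the part and the labels for extremal graphs.

Let $K_{R_0}(c,c'):=\frac m{m-2}\one[c\sim c']$, regarded also as a kernel on $\Omega_0\times\Omega_0$. By (B) and \eqref{eq:tensor}, applied to each block,
\begin{equation}\label{eq:K0}
\|K_0-K_{R_0}\|=O(m\eta).
\end{equation}
Hence every factor in \eqref{eq:product}, and $K$ itself, has $\rho=O(1/m)$.

Finally, let $S$ be a component of $H'[\Omega]$, of measure $s$. Then
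\[(1-\eps)s\le\ip{\one_S}{\tilde K\one_S}\le s^2+(\rho(K)+\eps)s,\]
so $s>1/2$. Thus the core is connected, and so is $H'$.
\end{proof}

\section{Balanced homomorphisms give embeddings}\label{sec:univ}
We need an almost spanning embedding lemma in which the regularity parameter does not depend on the number of clusters. Statements of this kind are well known. We include the short proof, which uses the random greedy method of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}.

\begin{lem}\label{lem:embed}
For all $\Delta\in\mathbb N$ and $d,\zeta\in(0,1)$ there is $\eps_0>0$ such that the following holds for every graph $R$ and all large $N$. Let $W_i$, for $i\in V(R)$, be disjoint $N$-sets in a graph $G$ such that $(W_i,W_{i'})$ is $\eps_0$-regular with density at least $d$ whenever $ii'\in E(R)$. If a graph $F$ with maximum degree at most $\Delta$ has a homomorphism $\varphi$ to $R$ with all fibres of size at most $(1-\zeta)N$, then $F\subseteq G$.
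\end{lem}
\begin{proof}
Put $\alpha:=(d/2)^\Delta\zeta/4$. Split each $W_i$ into $W_i'$ and a reserve $W_i''$ of size $\lceil\zeta N/3\rceil$. We embed the vertices of $F$ one at a time. For an unembedded vertex $y$, let $C(y)$ be the set of common neighbours in $W_{\varphi(y)}$ of the images of its embedded neighbours.

Call an image for the current vertex $x$ \emph{admissible} if, for each unembedded neighbour $y$ of $x$, it keeps at least a $d/2$-proportion of both $C(y)\cap W'_{\varphi(y)}$ and $C(y)\cap W''_{\varphi(y)}$. These sets then always have size at least $\alpha N$, so by regularity at most $2\Delta\eps_0N$ images are inadmissible.

If $C(x)\cap W'_{\varphi(x)}$ has at least $\alpha N$ unused vertices, embed $x$ in a uniformly random admissible one. Otherwise call $x$ \emph{late}, and embed it in a uniformly random admissible unused vertex of $C(x)\cap W''_{\varphi(x)}$. Abort if some fibre acquires $\alpha N/4$ late vertices. Until then, each choice is made from at least $\alpha N/2$ options.

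Suppose we abort at fibre $i$. The unused part $W$ of $W_i'$ has size at least $\zeta N/2$, and each late $y$ in the fibre had $|C(y)\cap W|<\alpha N<(d/2)^\Delta|W|$. So the image of some neighbour of $y$ kept less than a $d/2$-proportion of $C(y)\cap W$, at a time when this set had size at least $\alpha N$. Among the late vertices in the fibre there is a set $Y$ of size at least $\alpha N/(4\Delta^2)$ whose members have pairwise disjoint neighbourhoods.

For fixed $W$ and $Y$, regularity shows that this has probability at most $(2\Delta\eps_0/\alpha)^{|Y|}$. There are at most $|V(R)|4^N$ choices of $i$, $W$ and $Y$. So for small $\eps_0$ and large $N$, the process succeeds with positive probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:univ}]
Let $G$ be the given graph, and let $\ell\in[\xi n,2\xi n]$ be the number of vertices in the tail. By Chernoff's inequality, there is a set $W$ of $\lfloor0.9\ell\rfloor$ vertices in which every vertex of $G$ has at least $0.8\ell$ neighbours.

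Put $d:=\eps/(10m)$ and $\zeta:=\xi/20$, and take $\eps_0\ll\xi$ small enough for Lemma~\ref{lem:embed}. Apply the degree form of the regularity lemma \cite{KS} to $G-W$ with parameters $\eps_0$ and $d$. The reduced graph $R$ has at most $M$ vertices. The proportion of non-neighbours of any of its vertices is at most $(2+\eps/2)/m+d+O(\xi)\le a$, so $R\in\cR$.

As $G-W$ has at least $\xi n/10$ more vertices than $H'$, the fibres of $\varphi_R$ have at most $1-\zeta$ times the size of a cluster. Lemma~\ref{lem:embed} therefore embeds $H'$ in $G-W$. The remaining $\ell$ vertices include $W$, so by Dirac's theorem they span a cycle. Open this cycle at a neighbour of the vertex to which the tail is attached. This completes a copy of $H$.
\end{proof}

\section{The core is rigid}\label{sec:rigid}
We now prove Lemma~\ref{lem:rigid}. Let $S_c$ be the set of core vertices that $\psi$ maps to $A_c$, and take measures in $\Omega$. At most $(\theta+2\xi)n$ vertices of $H$ lie outside the core, and $|Z|\le\mu n$. Also, $H$ has no edges between $S_c$ and $S_{c\pm1}$. Using \eqref{eq:approx}, we get
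\begin{equation}\label{eq:holes}
\lambda(S_c)=\frac{1+o(1)}m,\qquad\sum_c\lambda(S_c)\ge1-\eps,\qquad\ip{\one_{S_c}}{K\one_{S_{c\pm1}}}\le\eps.
\end{equation}

A core vertex has one \emph{coordinate} for each graph $R\in\cR^*\cup\{R_0\}$. For $R\in\cR^*$ it is the label $\varphi_R$, and for $R_0$ it is the index of the part containing the vertex. These coordinates are independent and uniform. In each of these graphs, non-neighbourhoods have measure at most $a$, and the kernel $K_R$ is $0$ on non-edges and $1+O(1/m)$ on edges.

We first show that one coordinate nearly determines all the sets $S_c$. We then show that it must be the $R_0$-coordinate, and finally we remove the errors.

\subsection{One coordinate is responsible}

\begin{clm}\label{clm:dict}
There is $R\in\cR^*\cup\{R_0\}$ with the following property. Let $\nu_c$ be the distribution of the $R$-coordinate of a uniform vertex of $S_c$. For every $c$, independent samples from $\nu_c$ and $\nu_{c+1}$ are non-adjacent in $R$ with probability $1-o(1)$.
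\end{clm}
\begin{proof}
Fix $c$, and write $S=S_c$ and $T=S_{c+1}$. For each $R$, let $f_R$ and $g_R$ be the densities, with respect to $\lambda$, of the $R$-coordinate of a uniform vertex of $S$ and of $T$. Put $D_R:=J-K_R$, so that $D_R\le1$ pointwise and $\|D_R\|=O(1/m)$.

By \eqref{eq:K0}, replacing $K_0$ by $K_{R_0}$ changes $K$ by $O(m\eta)$ in norm. Expand the resulting kernel as in \eqref{eq:tensor}. The terms with $|I|\ge2$ have total norm $O(m^{-2})$, so
\[\ip{\one_S}{K\one_T}=\lambda(S)\lambda(T)\Big(1-\sum_R\ip{f_R}{D_Rg_R}\Big)+O(m^{-3}).\]
The rows and columns of $D_R$ have average zero, so \eqref{eq:holes} gives
\begin{equation}\label{eq:level1}
\sum_R\ip{f_R-1}{D_R(g_R-1)}\ge1-o(1).
\end{equation}

Let $\Phi(u):=u\log u-u+1\ge0$. Bessel's inequality and subadditivity of entropy give, respectively,
\[\sum_R\|f_R-1\|^2\le\frac1{\lambda(S)}\le2m,\qquad\sum_R\int\Phi(f_R)\le\log\frac1{\lambda(S)}\le\log(2m).\]
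Put $\tau:=m/\log^2m$. Write $f_R-1=f_R'+f_R''$, where $f_R':=(f_R-1)\one[f_R>\tau]$, and let $p_R:=\int f'_R$. We have $(u-1)^2\le2\tau\Phi(u)$ for $0\le u\le\tau$, and $\Phi(u)\ge u(\log\tau-1)$ for $u>\tau$. Hence
\[\sum_R\|f''_R\|^2=O(m/\log m),\qquad\sum_Rp_R\le1+o(1).\]
Define $g_R'$, $g_R''$ and $q_R:=\int g_R'$ in the same way.

By the Cauchy--Schwarz inequality, the terms of \eqref{eq:level1} involving $f''_R$ or $g''_R$ contribute $O(1/m)\sqrt{m/\log m}\sqrt m=o(1)$ in total. Therefore
\[1-o(1)\le\sum_R\ip{f_R'}{D_Rg_R'}\le\sum_Rp_Rq_R.\]
Both $\sum_Rp_R$ and $\sum_Rq_R$ are at most $1+o(1)$. So a single $R$ has $p_R,q_R\ge1-o(1)$, the other terms contribute at most $o(1)$, and $\ip{f'_R}{D_Rg_R'}\ge1-o(1)$. Now $D_R=O(1/m)$ on edges, $0\le f'_R\le f_R$ and $0\le g_R'\le g_R$. This proves the assertion for $c$.

The graph $R$ is the only one with $p_R>2/3$, so it is determined by $S_c$ alone. In the same way it is determined by $S_{c+1}$ alone. Hence the same $R$ arises for all $c$.
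\end{proof}

Fix this $R$. Let $U_c$ be the set of $v\in V(R)$ whose neighbourhood has measure at most $1/100$ under both $\nu_{c-1}$ and $\nu_{c+1}$. By Markov's inequality,
\begin{equation}\label{eq:Uc}
\nu_c(U_c)=1-o(1).
\end{equation}
The sets $S_c$ are disjoint, so every $B\subseteq V(R)$ satisfies $\lambda(B)\ge\sum_c\lambda(S_c)\nu_c(B)$. A vertex lying in two of the sets $U_c$ would thus have a non-neighbourhood of measure at least $2.9/m>a$. Hence the sets $U_c$ are disjoint.

\subsection{The coordinate is the intended one}

\begin{clm}\label{clm:R0}
We have $R=R_0$.
\end{clm}
\begin{proof}
Suppose that $R\in\cR^*$. We will show that $R$ is extremal, which is a contradiction. For this we must improve the errors $o(1)$ to errors that vanish with $\eps$.

By \eqref{eq:product}, we can write $\Omega=V(R)\times\Omega'$ and $K=K_R\otimes K'$, where $\rho:=\rho(K')=O(1/m)$. For $v\in V(R)$, let $S_c^v\subseteq\Omega'$ be the slice of $S_c$ over $v$, and let $F_c(v)$ be its measure. Put
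\[e_c:=\int_{V(R)\setminus U_c}F_c,\qquad h_c:=\int_{U_c}(1-F_c).\]
Then $e_c=o(1/m)$ by \eqref{eq:Uc}. A point over $U_c$ that is not in $S_c$ either lies in another set $S_{c'}$, and is counted by $e_{c'}$, or lies in none of these sets. So
\begin{equation}\label{eq:he}
\sum_ch_c\le\sum_ce_c+\eps.
\end{equation}

Let $U_c':=\{v\in U_c:F_c(v)\ge1/2\}$. We first check that $\nu_c(U_c')=1-o(1)$. By Claim~\ref{clm:dict}, some vertex has a non-neighbourhood $B$ with $\nu_c(B),\nu_{c+2}(B)\ge1-o(1)$. As $\lambda(B)\le a$, we get $\int_B(1-F_c-F_{c+2})=o(1/m)$. Also $\int_{U_c}F_{c+2}\le e_{c+2}$, so $\int_{B\cap U_c}(1-F_c)=o(1/m)$. On $U_c\setminus U_c'$ we have $F_c\le1-F_c$, so $\nu_c(B\cap U_c\setminus U_c')=o(1)$, as required.

Consequently, for each $v\notin U_c$ there is $c'\in\{c-1,c+1\}$ such that $\nu_{c'}(N(v)\cap U'_{c'})\ge1/200$, and hence $\lambda(N(v)\cap U'_{c'})\ge1/(300m)$. For any $v$ and any $v'\in U'_{c'}$, \eqref{eq:mix} gives
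\[\ip{\one_{S_c^v}}{K'\one_{S_{c'}^{v'}}}\ge\frac{F_c(v)}2-\rho\sqrt{F_c(v)(1-F_{c'}(v'))}\ge\frac{F_c(v)}4-\rho^2(1-F_{c'}(v')).\]
The left-hand side is always nonnegative, and its integral against $K_R(v,v')$ is at most $\eps$ by \eqref{eq:holes}. Also $K_R\ge1/2$ on edges. Integrating over $v\notin U_c$ and $v'\in N(v)\cap U'_{c'}$, and summing over both values of $c'$, we obtain
\[4\eps\ge\frac{e_c}{1200m}-\rho^2(h_{c-1}+h_{c+1}).\]
Sum this over $c$ and use \eqref{eq:he}. Since $m\rho^2=O(1/m)$, it follows that $\sum_c(e_c+h_c)=O(m^2\eps)$.

Thus $S_c$ differs from $U_c\times\Omega'$ by measure $O(m^2\eps)$. By \eqref{eq:holes}, we have $\sum_c\lambda(U_c)\ge1-O(m^2\eps)$, and the edges of $R$ between $U_c$ and $U_{c\pm1}$ have measure $O(m^2\eps)$. Let $U_c^*$ consist of the vertices of $U_c$ whose neighbours in $U_{c-1}\cup U_{c+1}$ have measure at most $\sqrt\eps$. Then $\lambda(U_c\setminus U^*_c)=O(m^2\sqrt\eps)$, so $U_c^*$ is nonempty. Any one of its vertices shows that
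\[\lambda(U_{c-1})+\lambda(U_{c+1})\le a+\sqrt\eps.\]
These $m$ left-hand sides sum to at least $2-O(m^2\eps)$, so each equals $2/m+O(m\sqrt\eps)$. As $m$ is odd, taking alternating sums gives $\lambda(U_c)=1/m+O(m^2\sqrt\eps)$ for all $c$.

Each vertex of $U_c^*$ now has non-neighbours of measure at least $2/m-O(m^2\sqrt\eps)$ in $U^*_{c-1}\cup U^*_{c+1}$, and so of measure $O(m^2\sqrt\eps)$ elsewhere. Since $\eps\ll\eta$, the sets $U^*_c$ show that $R$ is extremal.
\end{proof}

\subsection{Removing the errors}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
By Claim~\ref{clm:R0}, the sets $U_c$ are $m$ disjoint nonempty subsets of $\ZZ_m$, so $U_c=\{\sigma(c)\}$ for a permutation $\sigma$. By \eqref{eq:Uc} and the definition of $U_c$, the vertices $\sigma(c)$ and $\sigma(c+1)$ are non-adjacent. Hence $\sigma$ is a rotation or a reflection, and after relabelling it is the identity.

Let $E_c:=V_c\setminus S_c$, and from now on measure subsets of $V_c$ within $V_c$. By \eqref{eq:holes} and \eqref{eq:Uc}, we have $e:=\max_c\lambda(E_c)=o(1)$. Suppose that $e>0$ and that the maximum is attained at $c$.

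Let $v\in E_c$. Then $\psi(v)$ lies in some $A_q$ with $q\ne c$, or in some $Z_q$. In both cases there is $c'\notin\{c-1,c,c+1\}$ such that $\psi(v)$ has no neighbour in $A_{c'}$. All neighbours of $v$ in $V_{c'}$ then lie in $E_{c'}$. By the pigeonhole principle, one $c'$ serves for a set $S\subseteq E_c$ of measure $s\ge e/m$. Lemma~\ref{lem:sparse}, \eqref{eq:mix} and \eqref{eq:block} give
\[(1-\eps)s\le\ip{\one_S}{\tilde K_{cc'}\one_{E_{c'}}}\le se+O(1/m)\sqrt{se}\le s\big(e+O(m^{-1/2})\big),\]
which is impossible. So every $E_c$ is empty.
\end{proof}

\section{Near-perfect tilings in hypergraphs}\label{sec:hyper}
Here we prove Theorem~\ref{thm:hyper}, and the constants of Section~\ref{sec:overview} are no longer in force. We start from a $k$-graph $F_0$ with a root $x$.
\begin{itemize}
\item If $j\le k-2$, then $F_0$ is a single edge.
\item If $j=k-1$, then the other vertices of $F_0$ are a $(k-1)$-set $S$ and vertices $y_1,\dots,y_{k-2},y$. The edges are $S\cup\{x\}$, the sets $S\cup\{y_i\}$, and $\{x,y_1,\dots,y_{k-2},y\}$.
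\end{itemize}
Order the $s$ non-root vertices of $F_0$. An $s$-tuple of vertices \emph{serves} a vertex $v$ if together they form a copy of $F_0$ rooted at $v$.

For a rooted $k$-graph $F_1$, let $F_1[b]$ be its blow-up in which the root becomes a class of size $b$ and every other vertex becomes a class of size $2$. The next lemma extends $F_0$ to a $k$-graph in which every vertex plays the role of the root. Cyclic structures of a similar kind were used by Piga and Sch\"ulke \cite{PS}.

\begin{lem}[Closing up]\label{lem:close}
For every $\gamma>0$ there is a rooted $k$-graph $F_1$, each vertex of which is the root of a copy of $F_0$ in $F_1$, such that for every $b$ there is $C_0$ with the following property. Let $U$ and $W$ be disjoint vertex sets in a $k$-graph, with $|U|=C_0$ and $|W|$ sufficiently large. If every vertex of $U\cup W$ is served by at least $\gamma|W|^s$ tuples from $W^s$, then there is a copy of $F_1[b]$ with its root class in $U$ and its other vertices in $W$.
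\end{lem}
\begin{proof}
For a finite set $I$, a \emph{pattern} on $I$ is a map $g:\{x\}\cup(I\times[s])\to I$ with $g(i,h)\ne i$ for all $i$ and $h$. It defines a $k$-graph $F_g$ on its domain: for each vertex $v$, place a copy of $F_0$ with root $v$ and other vertices $(g(v),1),\dots,(g(v),s)$.

Choose $r$ with $(sr+1)(1-\gamma)^{r-1}\le1/2$, and let $\cG$ be the set of patterns on $[r]$. Define a pattern $g^*$ on $[r]^{\cG}$ by
\[g^*(x):=(g(x))_{g\in\cG},\qquad g^*(\mathbf i,h):=(g(i_g,h))_{g\in\cG},\]
and put $F_1:=F_{g^*}$, rooted at $x$. For each $g\in\cG$, projection to the coordinate $g$ is a homomorphism $F_1\to F_g$ which sends only the root to the root.

Fix $v\in U$, and sample $r$ independent uniform tuples from $W^s$. With probability at least $1/2$, the vertex $v$ is served by one of them, and every entry of every tuple is served by one of the other tuples. So, for some $g\in\cG$, at least a $1/(2|\cG|)$-proportion of the samples in $W^{sr}$ give a homomorphic image of $F_g$ rooted at $v$.

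If $C_0$ is large, then by the pigeonhole principle and convexity, some $b$ vertices of $U$ have the same $g$ and share a proportion of these samples that is bounded away from $0$. By Erd\H os's theorem on complete partite subhypergraphs \cite{E}, the shared samples contain a product of $sr$ disjoint sets of size $2|V(F_1)|$. These sets and the $b$ vertices span a blow-up of $F_g$, which contains $F_1[b]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
We may assume that $\eps<1$. Take $F_1$ from Lemma~\ref{lem:close} with $\gamma:=(\eps/3)^k$. Put $\beta:=\eps/(20k)$, choose an integer $b\ge4|V(F_1)|/\beta^2$, and let $F:=F_1[b]$. Let $C_0$ be given by the lemma, let $N_0$ be a sufficiently large constant, and put $C:=\lceil2N_0/\beta\rceil$.

\emph{Part (i).} We tile along a shrinking sequence of sets, as in iterative absorption \cite{BKLO}. For a $j$-set $T$, let $d(T;W)$ be the probability that $k-j$ independent uniform vertices of $W$ form an edge with $T$. We maintain the set $U$ of uncovered vertices and a subset $W\subseteq U$ such that $|U|\le2|W|/\beta$ and $d(T;W)\ge0.7\eps$ for all $j$-sets $T\subseteq U$. Initially $U=W=V(G)$, and all these values are at least $0.9\eps$.

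While $|W|>N_0$, choose $W'\subseteq W$ of size $\lceil\beta|W|\rceil$ such that $d(T;W')\ge d(T;W)-|W|^{-1/3}$ for all $j$-sets $T\subseteq U$. A random subset works, by Azuma's inequality and a union bound. Now greedily remove copies of $F$ with root class in $U\setminus W$ and all other vertices in $W\setminus W'$.

These copies use at most $2|V(F_1)||U|/b\le\beta|W|$ vertices of $W$. So the unused part $W^*$ of $W\setminus W'$ always omits at most $3\beta|W|$ vertices of $W$, and $d(T;W^*)\ge\eps/2$ for all $T$. Building $F_0$ one edge at a time shows that each vertex of $U$ is served by at least $\gamma|W^*|^s$ tuples from $W^*$. By Lemma~\ref{lem:close}, we can continue until fewer than $C_0$ vertices of $U\setminus W$ remain.

At most $|W|+C_0\le2|W'|/\beta$ vertices are now uncovered, and we repeat with $W'$ in place of $W$. The losses $|W|^{-1/3}$ form a geometric series with sum $O(N_0^{-1/3})$, so the bound $0.7\eps$ persists. When the process stops, at most $C$ vertices are uncovered.

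\emph{Part (ii).} Let $V(G)=V\cup Z$, where $|Z|=C+1$. All $k$-sets with at least two vertices in $Z$ are edges. We choose the other edges so that
\begin{itemize}
\item[$(*)$] no tuple from $V^s$ serves both a vertex $z\in Z$ and a vertex $u\in V$.
\end{itemize}

If $j\le k-2$, label the vertices of $V$ as evenly as possible with elements of $\ZZ_{k+1}$, and call a $(k-1)$-subset of $V$ \emph{null} if its labels sum to $0$. The edges are the sets $T\cup\{z\}$ with $T$ null and $z\in Z$, and the $k$-subsets of $V$ with no null subset. Then $(*)$ is clear. A $j$-set with one vertex in $Z$ has relative degree $1/(k+1)-o(1)$. If a $j$-subset of $V$ is extended randomly to a $k$-set, each of the $k$ subsets of size $k-1$ contains a new vertex. So the extension is an edge with probability at least $1-k/(k+1)-o(1)$.

If $j=k-1$, split $V$ as evenly as possible into $A$ and $B$. A $k$-set $e\subseteq V$ is an edge if $|e\cap B|\in\{1\}\cup\{2,4,6,\dots\}$. For a $(k-1)$-set $T\subseteq V$ and $z\in Z$, the set $T\cup\{z\}$ is an edge if $|T\cap B|$ is even. Every $(k-1)$-set lies in at least $n/2-O(1)$ edges.

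Suppose that a tuple violates $(*)$, and name its vertices as in $F_0$. Then both $S$ and $T:=\{y_1,\dots,y_{k-2},y\}$ meet $B$ in an even number of vertices.
\begin{itemize}
\item If $|S\cap B|=0$, then $u,y_1,\dots,y_{k-2}\in B$. So $T\cup\{u\}$ meets $B$ in an odd number of vertices, and this number is not $1$.
\item If $|S\cap B|\ge2$, then $u,y_1,\dots,y_{k-2}\in A$. So $y\in A$, and $T\cup\{u\}$ is disjoint from $B$.
\end{itemize}
In both cases $T\cup\{u\}$ is not an edge, a contradiction. Thus $(*)$ holds.

Give each edge $e$ the colour $e\setminus Z$, so that each colour is used at most $2^{C+1}$ times. Consider a properly coloured copy of $F$. No class contains two vertices $z,z'\in Z$, since otherwise an edge through $z$ would have the same colour as the edge obtained by replacing $z$ with $z'$. Hence every class contains a vertex of $V$.

Suppose that some class contains $z\in Z$, and let $u\in V$ lie in the same class. The corresponding vertex of $F_1$ is the root of a copy of $F_0$. Choosing a vertex of $V$ from each of the other classes of this copy gives a tuple that contradicts $(*)$. So a properly coloured tiling leaves all $C+1$ vertices of $Z$ uncovered.
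\end{proof}

\section{Concluding Remarks}\label{sec:conclude}
Our graph example rules out another form of robustness. A random embedding is \emph{$q$-vertex-spread} \cite{PSSS} if, for every $r$, any $r$ distinct vertices receive prescribed images with probability at most $q^r$. The proof of Theorem~\ref{thm:graphs} shows that every embedding of $H$ in $G_0$ maps at least $\xi n$ vertices of $X$ into $Z$ together with all their twins. For a $(C/n)$-vertex-spread embedding, the expected number of such vertices is at most $n(C|Z|/n)^2$, which is less than $\xi n$ once $\xi$ is small. So the structure in Theorem~\ref{thm:graphs} has no $O(1/n)$-vertex-spread embedding in a sequence of hosts whose minimum degree is a constant above its threshold.

It follows that results such as those of \cite{CKPY,GJ,KMP} cannot be special cases of a principle covering all structures of bounded degree. Some further hypothesis is needed. Our examples suggest that it should allow any small set of host vertices to be placed at well-separated positions of the structure. We do not know whether such a hypothesis is sufficient.

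Several questions remain for graphs. The core of $H$ is an expander, and we used this heavily. Does Conjecture~\ref{conj} hold for all spanning structures in graphs with sublinear bandwidth? By Theorem~\ref{thm:hyper}, the corresponding statement for hypergraphs is false. Also, the colour classes in Theorem~\ref{thm:graphs} have size $o(n)$, and it would be interesting to know whether they can be made of constant size.

Finally, one can ask how large the gap can be. Theorem~\ref{thm:hyper} gives structures with $\delta_{k-1}(\bH)\le\eps$ and $\delta_{k-1}^{\rm rb}(\bH)\ge1/2$. Is it always true that $\delta_j^{\rm rb}(\bH)\le(1+\delta_j(\bH))/2$?

\end{document}
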